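\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\ecken}{vert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sym}{Sym}

\title[Tucker, Borsuk, Ulam and the largest entry]{The Tucker-property,
the Borsuk-Ulam-property\\ and the largest entry of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Longueville and \v Zivaljevi\'c proved that a finite group has the
Tucker-property if and only if it has the Borsuk-Ulam-property. We give a
proof that replaces equivariant simplicial approximation by a comparison of
two matrix entries. The same comparison proves their theorem on approximate
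consensus division. We also verify the Tucker-property of $(\mathbb Z_p)^r$
by linear algebra, so that the applications no longer rest on a quoted
topological theorem.
\end{abstract}
\maketitle

\section{Introduction}

Tucker's lemma and the Borsuk-Ulam-theorem are a discrete and a continuous
form of one fact about the group $\mathbb Z_2$. De Longueville and
\v Zivaljevi\'c \cite{LZ} showed that the two forms remain equivalent for
every finite group $G$. The substantial direction, from the Tucker-property
to the Borsuk-Ulam-property, is their Theorem~2, and it is the main subject
of this note. (Numbers refer to the arXiv version of \cite{LZ}.)

Their proof projects a map without zeros radially onto the boundary of a
generalized crosspolytope, treats this boundary as a simplicial $G$-complex,
and invokes the equivariant simplicial approximation theorem. Their
application to fair division, \cite[Theorem~3]{LZ}, has a separate and longer
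proof, which uses cyclic shifts of sign vectors and needs a group of prime
order. Later, Filos-Ratsikas, Hollender, Sotiraki and Zampetakis \cite{FHSZ}
gave polynomial time reductions of both kinds for $\mathbb Z_p$, on other
domains. Musin and Volovikov \cite{MV} proved an equivalence for general $G$
that concerns a different condition on the labels.

We derive both theorems of \cite{LZ}, for every finite group, from a single
lemma with a proof of a few lines. Besides the lemma, we use only compactness
and the fact that barycentric subdivision makes simplices small. There is no
approximation theorem, no simplicial structure on the target, and no rule for
breaking ties.

\medskip
{\bf Outline of the paper.} Section~\ref{sec:classical} recalls the classical
case, from which the labelling comes, and Section~\ref{sec:properties}
defines the two properties. Section~\ref{sec:main} contains the proof of the
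main theorem, and Section~\ref{sec:division} the application to consensus
division. Section~\ref{sec:primepower} is a supplement that the earlier
proofs do not use. It establishes the Tucker-property of $(\mathbb Z_p)^r$
directly.

\section{The Tucker-lemma and the largest coordinate}
\label{sec:classical}

The textbook derivation of the Borsuk-Ulam-theorem from Tucker's lemma
\cite[Section~2.3]{Mat} starts with an antipodal map
$f:\mathbb S^n\to\mathbb R^n$ and a fine symmetric triangulation. A vertex
$v$ is labelled by the index and sign of a coordinate of $f(v)$ of largest
absolute value. Along an edge with opposite labels this coordinate changes
sign, so $f$ is small there. Simmons and Su \cite{SS} treat consensus-halving
in this way, and labelling by an extremal portion is also the idea behind
\cite[Theorem~3]{LZ}.

We keep this idea and add two remarks. First, ties can be broken arbitrarily
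on one vertex of each orbit, because the action on the \emph{domain} is free.
This standard device (see \cite{Sob} for a recent use) makes the order of the
group irrelevant. Second, there is no need to estimate $f$ on the whole
simplex that the Tucker-property provides. A single nonpositive entry points
to a vertex at which $f$ is small.

\section{The two properties of $G$}
\label{sec:properties}

Let $G$ be a group of order $k\geq2$ with identity $e$. For $n\geq1$ put
$N=n(k-1)$ and $[n]=\{1,\ldots,n\}$. The join $E_NG$ of $N+1$ copies of the
discrete set $G$ has points $(t_0g_0,\ldots,t_Ng_N)$ with $g_j\in G$,
$t_j\geq0$ and $\sum t_j=1$, where $g_j$ is ignored if $t_j=0$. It is a
finite simplicial complex, and $G$ acts freely on its points by multiplying
all $g_j$ from the left. Its iterated barycentric subdivisions are
$G$-invariant, and their mesh tends to zero.

The set of \emph{labels} is $L=G\times[n]$, with the action $h(g,i)=(hg,i)$.
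Its orbits $G\times\{i\}$ are called \emph{rows}, and the elements of
$\mathbb R^L$ are regarded as $(n\times k)$-matrices, with $G$ permuting the
columns. Let $\mathbb E_{n,k}\subset\mathbb R^L$ consist of the matrices
whose rows sum to zero. A map $f$ into this space is equivariant if
\begin{equation}\label{eq:equivariant}
  f_{h\ell}(hx)=f_\ell(x)\qquad\text{for all $h\in G$, $\ell\in L$ and all $x$.}
\end{equation}

\begin{defn}[\cite{LZ}, after Sarkaria \cite{Sar}]
The group $G$ has the \emph{Borsuk-Ulam-property} if, for all $n\geq1$, every
continuous equivariant map $E_NG\to\mathbb E_{n,k}$ vanishes somewhere.
\end{defn}

\begin{defn}[\cite{LZ}]\label{def:tucker}
The group $G$ has the \emph{Tucker-property} if, for all $n\geq1$, every
$G$-invariant subdivision $K$ of $E_NG$ and every equivariant labelling
$\lambda:\ecken(K)\to L$, there are an $i\in[n]$ and a simplex
$\{v_g:g\in G\}$ of $K$ with $\lambda(v_g)=(g,i)$ for all $g$. We call such a
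simplex \emph{full}.
\end{defn}

In \cite{LZ} the Tucker-property is stated both in this form and in terms of
convex hulls. To compare the two, let $P:\mathbb R^L\to\mathbb E_{n,k}$
subtract from each entry the mean of its row, and let $q_\ell$ be the image
of the $\ell$-th unit vector. The $q_\ell$ are the vertices of the
generalized crosspolytope, and for $S\subseteq L$
\begin{equation}\label{eq:conv}
  0\in\conv\{q_\ell:\ell\in S\}\quad\Longleftrightarrow\quad
  S\text{ contains a row.}
\end{equation}
Indeed, $\sum u_\ell q_\ell=P(u)$ vanishes exactly when $u$ is constant on
each row. A probability vector $u$ of this kind with support in $S$ exists
exactly when $S$ contains a row.

\section{Tucker-property vs.\ Borsuk-Ulam-property}
\label{sec:main}

For completeness we begin with the easy direction, whose proof is the one
in~\cite{LZ}.

\begin{prop}[{\cite[Proposition~2]{LZ}}]\label{prop:easy}
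The Borsuk-Ulam-property of $G$ implies the Tucker-property of $G$.
\end{prop}

\begin{proof}
Given $K$ and $\lambda$, extend $v\mapsto q_{\lambda(v)}$ affinely over the
simplices of $K$. The extension is continuous and equivariant, so it has a
zero in some simplex. By \eqref{eq:conv}, this simplex has a full face.
\end{proof}

The converse rests on the following finite statement.

\begin{lem}\label{lem:main}
Let $G$ have the Tucker-property, let $K$ be a $G$-invariant subdivision of
$E_NG$, and let $f:\ecken(K)\to\mathbb E_{n,k}$ be equivariant. If each entry
of $f$ changes by at most $\delta$ along each edge of $K$, then
$\|f(v)\|_\infty\leq(k-1)\delta$ for some vertex~$v$.
\end{lem}

\begin{proof}
Pick one vertex $v$ in each orbit, let $\lambda(v)$ be the position of any
largest entry of $f(v)$, and put $\lambda(hv)=h\lambda(v)$. This is well
defined since the action is free. By \eqref{eq:equivariant}, every vertex is
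now labelled by the position of a largest entry of its matrix.

Let $\{v_g:g\in G\}$ be a full simplex, with $\lambda(v_g)=(g,i)$. Row $i$ of
$f(v_e)$ sums to zero, so $f_{g,i}(v_e)\leq0$ for some $g$. For this $g$,
\[
  \max_{\ell\in L}f_\ell(v_g)\;=\;f_{g,i}(v_g)\;\leq\;f_{g,i}(v_e)+\delta
  \;\leq\;\delta .
\]
Each entry of $f(v_g)$ is minus the sum of the $k-1$ others in its row, so it
is also at least $-(k-1)\delta$.
\end{proof}

\begin{thm}[{\cite[Theorem~2]{LZ}}]\label{thm:main}
The Tucker-property of $G$ implies the Borsuk-Ulam-property of $G$.
\end{thm}

\begin{proof}
A continuous equivariant map $f:E_NG\to\mathbb E_{n,k}$ is uniformly
continuous. So for every $\delta>0$, Lemma~\ref{lem:main} applies to a
sufficiently fine iterated barycentric subdivision. Hence the minimum of
$\|f\|_\infty$ on the compact space $E_NG$ is zero.
\end{proof}

\section{The Tucker-property and consensus division}
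\label{sec:division}

Let $\mu_1,\ldots,\mu_n$ be continuous (that is, atomless) probability
measures on $[0,1]$. By a theorem of Alon \cite{Alon}, $n(k-1)$ cuts suffice
to divide the interval into $k$ portions, each of size $\frac1k$ in every
measure. The case $G=\mathbb Z_p$ of the following approximate version is
\cite[Theorem~3]{LZ}.

\begin{thm}\label{thm:division}
Let $G$ be a group of order $k$ with the Tucker-property, and let
$\varepsilon>0$. One application of the Tucker-property produces $n(k-1)$
cuts of $[0,1]$ and a distribution of the pieces into portions $A_g$,
$g\in G$, such that $|\mu_i(A_g)-\frac1k|<\varepsilon$ for all $g$ and $i$.
\end{thm}

\begin{proof}
We use the customary encoding. A point $x=(t_0g_0,\ldots,t_Ng_N)$ cuts
$[0,1]$ into consecutive intervals of lengths $t_0,\ldots,t_N$, and $A_g(x)$
is the union of those with $g_j=g$. Put
\[
  f_{g,i}(x)=\mu_i(A_g(x))-\tfrac1k .
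\]
As the measures have no atoms, $f$ is well defined and continuous, and its
rows sum to zero. It is equivariant because $A_{hg}(hx)=A_g(x)$. Fix
$0<\delta<\varepsilon/(k-1)$ and subdivide barycentrically until the entries
of $f$ change by at most $\delta$ along edges. The vertex given by
Lemma~\ref{lem:main} is the required division.
\end{proof}

The proof in \cite{LZ} asks for changes below $\varepsilon/(k-1)^2$ along
edges, whereas $\varepsilon/(k-1)$ suffices here.

\section{The Tucker-property for $(\mathbb Z_p)^r$}
\label{sec:primepower}

Let $p$ be a prime and $G=(\mathbb Z_p)^r$, $r\geq1$. In \cite{LZ} the
Tucker-property of $G$ is deduced from its Borsuk-Ulam-property, a theorem of
\"Ozaydin \cite{Oz}, Volovikov \cite{Vol} and Sarkaria \cite{Sar}. The usual
proofs of that theorem use characteristic classes or equivariant cohomology;
see \cite{BZ}. For free actions of cyclic groups there are elementary
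arguments with chains, by Ziegler \cite{Zie}, by Hanke, Sanyal, Schultz and
Ziegler \cite{HSSZ}, and by Pramanik \cite{Pra}. The obstacle for $r>1$ is
that $G$ does not act freely on the nonempty proper subsets of a row.

We overcome it by combining two known tools. One is the alternation of $g-1$
and $(g-1)^{p-1}$ from Smith theory, which also underlies \cite{HSSZ}. The
other is to replace $g$ by a generator of a \emph{shifted cyclic subgroup} of
the group algebra. These subgroups go back to Dade \cite{Dade} and Carlson
\cite{Car}, and Adem \cite{Adem} used them to extend results on free actions
to arbitrary ones. The one fact about them that we need is proved below.

Write $G$ multiplicatively, with generators $\gamma_1,\ldots,\gamma_r$. Over
the field of rational functions $F=\mathbb F_p(t)$ put
\[
  T=\sum_{s=1}^r t^s(\gamma_s-1)\in F[G],\qquad
  T_j=\begin{cases}T&\text{for $j$ odd,}\\ T^{p-1}&\text{for $j$ even.}\end{cases}
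\]
The algebra $F[G]$ is commutative of characteristic $p$, so
\[
  T_jT_{j-1}=T^p=\sum_s t^{sp}(\gamma_s^p-1)=0 .
\]

\begin{lem}\label{lem:rank}
Let $X$ be a finite $G$-set in which no point is fixed by all of $G$. On the
$F$-vector space with basis $X$ we have $\ker T_j=\im T_{j-1}$ for all $j$.
\end{lem}

\begin{proof}
We may assume that $X$ is a single orbit. Since $T_jT_{j-1}=0$, it suffices
to show that $\rank T+\rank T^{p-1}\geq|X|$.

As $G$ is abelian, each generator either acts trivially on $X$ or splits $X$
into $p$-cycles. Let $\gamma_s$ be the first generator of the second kind.
The matrix of $t^{-s}T$ has entries in $\mathbb F_p[t]$, and at $t=0$ it is
the matrix of $\gamma_s-1$. On each $p$-cycle, $\gamma_s-1$ has rank $p-1$
and $(\gamma_s-1)^{p-1}=1+\gamma_s+\cdots+\gamma_s^{p-1}$ has rank $1$. Thus
at $t=0$ the ranks of $t^{-s}T$ and $(t^{-s}T)^{p-1}$ add up to $|X|$. A
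minor that is nonzero at $t=0$ is nonzero in $F$, which gives the inequality.
\end{proof}

\begin{thm}\label{thm:primepower}
The group $G=(\mathbb Z_p)^r$ has the Tucker-property.
\end{thm}

\begin{proof}
Let $Y$ be the simplicial complex of all subsets of $L$ that contain no row.
Its dimension is $N-1$. Suppose that an equivariant labelling of $K$ has no
full simplex. Then it is an equivariant simplicial map $\lambda:K\to Y$.

We use oriented simplicial chains with coefficients in $F$. The simplices of
$Y$ can be oriented so that $G$ permutes them without signs: for odd $p$, a
group element that maps a simplex to itself has odd order and so permutes its
vertices evenly, and for $p=2$ signs play no role. No nonempty simplex of $Y$
is invariant under all of $G$, as it would contain a row. Therefore
Lemma~\ref{lem:rank} applies to $C_j(Y)$ for every $j\geq0$.

For $0\leq j\leq N$ choose a vertex $w_j$ in the $j$-th factor of the join
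$E_NG$. Define $j$-chains $c_j$, supported on the factors $0,\ldots,j$, by
taking cones:
\[
  c_0=w_0,\qquad c_j=w_j*(T_jc_{j-1}).
\]
Then $\partial c_j=T_jc_{j-1}$ for $1\leq j\leq N$. For $j=1$ this holds
because $T_1c_0$ has coefficient sum zero, and for $j\geq2$ because,
inductively, $\partial(T_jc_{j-1})=T_jT_{j-1}c_{j-2}=0$. Subdivide $c_j$ to a
chain of $K$, and let $a_j\in C_j(Y)$ be its image under $\lambda$. Both
operations commute with $\partial$ and with $G$, so
\[
  \partial a_j=T_ja_{j-1}\qquad(1\leq j\leq N).
\]
Moreover $a_0$ is a single vertex, and $a_N=0$ since $\dim Y<N$.

By downward induction we find chains $b_j\in C_j(Y)$ with
\begin{equation}\label{eq:descent}
  a_j=T_jb_j+\partial b_{j+1}\qquad(0\leq j\leq N).
\end{equation}
Start with $b_N=b_{N+1}=0$. If \eqref{eq:descent} holds for some $j\geq1$,
then applying $\partial$ gives $T_j(a_{j-1}-\partial b_j)=0$. By
Lemma~\ref{lem:rank}, $a_{j-1}-\partial b_j=T_{j-1}b_{j-1}$ for some
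$b_{j-1}$, as required.

For $j=0$, the left side of \eqref{eq:descent} has coefficient sum $1$, while
both terms on the right have coefficient sum $0$. This is a contradiction.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:primepower} together give the
topological result quoted in \cite{LZ}.

\begin{cor}[\"Ozaydin, Volovikov, Sarkaria]\label{cor:OVS}
The group $(\mathbb Z_p)^r$ has the Borsuk-Ulam-property.
\end{cor}

\noindent{\bf The conjecture of Simmons and Su.}
Identify the $k$-th roots of unity with the elements of a group $G$ of order
$k$. The conjecture in \cite{SS} then asks for a full simplex whenever a
triangulation of $E_NG$ and its labelling by $G\times[n]$ respect the action
of the whole symmetric group $\sym(G)$.

\begin{cor}[{\cite[Corollary~2]{LZ}}]
The conjecture is true for $k=p^r$, and symmetry under the translations by
$G=(\mathbb Z_p)^r$ is enough.
\end{cor}

\begin{proof}
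For subdivisions of $E_NG$ this is Theorem~\ref{thm:primepower}. For other
triangulations combine Corollary~\ref{cor:OVS} with the proof of
Proposition~\ref{prop:easy}, which only needs $G$ to act simplicially.
\end{proof}

\section{Remarks on constructive proofs}

The passage from a full simplex to an approximate zero is explicit. The label
of a vertex takes one evaluation of $f$, and once a full simplex is known,
one row of one matrix tells us which of its vertices to take. Finding the
simplex is a different matter. The proof of Theorem~\ref{thm:primepower} is
finite linear algebra, but it does not supply a path to follow. For groups of
prime order, proofs based on counting modulo $p$ in a directed graph are
given in \cite{FHSZ}.

\end{document}
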